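# The small-misfit law for the critical thickness in off-lattice heteroepitaxial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical thickness of a strained film is investigated analytically in a (1+1)-dimensional off-lattice model with pair potentials. Kinetic Monte Carlo (KMC) simulations have suggested the dependence $h_c\propto|\epsilon|^{-3/2}$ on the misfit $\epsilon$. We consider solid-on-solid films and potentials which are weak beyond nearest neighbors. We prove that the largest misfit-induced strain over all surface profiles of thickness $h$ is of exact order $|\epsilon|h^{1-\lambda}$, where $\lambda=0.5122\ldots$ is the stress exponent of a $60^\circ$ groove. The film therefore remains a stable, dislocation-free equilibrium up to a thickness of order $|\epsilon|^{-2.050\ldots}$, and a single groove attains this limit of small strain. In particular, solid-on-solid KMC growth produces no dislocation below that thickness, for any temperature and deposition rate. For these models the exponent $3/2$ cannot persist as $\epsilon\to0$.

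## 1. Introduction

An adsorbate with a small lattice misfit first grows *pseudomorphically*, with the lateral spacing of the substrate. The thickness at which this mode gives way to misfit dislocations is one of the basic quantities of heteroepitaxy.

Most theories compare the energies or forces of states with and without dislocations. This gives $h_c\sim|\epsilon|^{-1}\log(1/|\epsilon|)$ in the work of Matthews and Blakeslee [1]. Other balances give $|\epsilon|^{-2}$ up to a logarithm [2], or $|\epsilon|^{-3/2}$ [3]. Rigorous work has likewise concentrated on minimal energies, see [4, 5, 6] for models with dislocations and [7] for an atomistic film without them.

A growing film, however, need not find its ground state. The pseudomorphic state is protected by a barrier, as computed for Lennard-Jones films in [8]. Much et al. [9] and Biehl, Much and Vey [10] therefore simulated growth directly. In their off-lattice KMC method, particles are deposited and hop on the surface, and the crystal relaxes to a nearby energy minimum. The data are consistent with $h_c\propto|\epsilon|^{-3/2}$, which is suggested in [10] to be insensitive to the choice of potential. Misfits below about one percent were out of reach.

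Surface roughness is the main obstacle to an analytical treatment. It is well known that valleys concentrate stress and act as dislocation sources [11, 12]. Stable atomistic equilibria near a single crack have been constructed in a scalar model [13]. A statement about growth needs more: a bound on every bond, for vector displacements, which is uniform over all profiles that the kinetics may produce. To our knowledge no such bound was available. We prove one here, with the optimal dependence on thickness.

Section 2 defines the model and states the result. Section 3 treats the linear response of a rough film. Section 4 deals with the full potential and the growth process, and Section 5 shows that the exponent is attained. Section 6 summarizes the findings and their limits.

## 2. Model and method

We use coordinates $(x,z)$ and the triangular lattice $\Lambda$ spanned by $a_1=(\frac12,\frac{\sqrt3}2)$ and $a_2=(-\frac12,\frac{\sqrt3}2)$. The site $ia_1+ja_2$ belongs to layer $i+j$.

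A *film of thickness at most* $h\ge1$ is a set $S\subset\Lambda$ with an arbitrary lateral period $L$. It contains all layers $\le0$, which form the substrate, and no layer above $h$. We impose the solid-on-solid rule that each particle rests on two others:
$$p\in S\ \Longrightarrow\ p-a_1,\ p-a_2\in S. \tag{2.1}$$

The sites only label the particles, whose positions $y_p=p+u(p)$ vary continuously. The energy per period is
$$E(u)=\sum_{\{p,q\}}U\big(|y_p-y_q|/s_{pq}\big).$$
Here $s_{pq}=1$, $1+\epsilon/2$ or $1+\epsilon$ if none, one or both of the particles are adsorbate. These are the equal-depth interactions used for dislocations in [10].

The potential is $C^3$ and vanishes beyond a range $r_c$. We choose units such that $\Lambda$ is free of pressure and the bond stiffness is one:
$$\sum_{\rho\in\Lambda\setminus0}|\rho|\,U'(|\rho|)=0,\qquad U''(1)=1. \tag{2.2}$$
Two parameters, $\tau\ge0$ and $M\ge1$, bound the tail and the anharmonicity:
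$$|U'|,|U''|\le\tau\ \text{ for } r\ge\tfrac32,\qquad |U'''|\le M\ \text{ for } r\ge\tfrac32\text{ and for }|r-1|\le1/M .$$
We will require $M\tau$ to be small. This covers the following cases.

- The 12-6 Lennard-Jones potential, smoothly cut off before $r=3/2$. Here $\tau=0$.
- Morse potentials of stiffness $n$ and $(2n,n)$ Lennard-Jones potentials, smoothly cut off at any fixed range, for large $n$. Here $M=O(n)$ and $\tau$ is exponentially small.

Throughout, $c$ and $C$ are positive constants which depend only on $r_c$.

Let $D_iu(p)=u(p)-u(p-a_i)$ and $Du=(D_1u,D_2u)$, and let $D^2u$ collect the differences of $Du$. Displacements are periodic, are taken modulo constants, and have finite $\ell^2$ norm $\|Du\|_2$ per period.

Any two sites $p,q\in S$ are joined through their componentwise minimum in the coordinates $(i,j)$. From that site we go up to each of them, first along $a_1$ and then along $a_2$. By (2.1) this path stays in $S$. It expresses $u(q)-u(p)$ as a signed sum of at most $2|p-q|$ differences $D_iu$. We call this the *path rule*.

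A displacement is *coherent* if $\|Du\|_\infty\le\eta_0:=c_0/M$, with a small constant $c_0$ fixed in Section 4. All distances are then within a relative error $2\eta_0$ of those in $\Lambda$, so there is no dislocation. The *strain* of a nearest-neighbor bond is $|y_p-y_q|/s_{pq}-1$.

Growth starts from the relaxed substrate. An event removes at most one particle and adds at most one particle per period, and it respects (2.1). This includes deposition with downhill funneling and hops of any length. A particle added at $p$ is placed within a distance $c_1/M$ of $p+u(p-a_1)$, with $c_1$ as below. The crystal then relaxes to an equilibrium along any continuous path of non-increasing energy. The rates of the events are arbitrary.

Let $\lambda$ be the smallest positive root of
$$\sin\frac{5\pi\lambda}3=\frac{\sqrt3}2\,\lambda,\qquad \lambda=0.5122\ldots,\qquad \alpha:=\frac1{1-\lambda}=2.050\ldots \tag{2.3}$$
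It is Williams' exponent [14] for a free wedge of material angle $5\pi/3$.

**Theorem.** *Put $\delta=|\epsilon|h^{1-\lambda}$. There is a constant $c_1>0$, depending only on $r_c$, such that the following holds whenever $M\tau\le c_1$ and $M\delta\le c_1$.*

a) *Every film of thickness at most $h$ has exactly one coherent equilibrium $u^*$, and $\|Du^*\|_\infty\le C(\delta+\tau)$. It is a strict local minimum. Any continuous path from $u^*$ which leaves the coherent states raises the energy by at least $c\eta_0^2$.*

b) *As long as the thickness does not exceed $h$, the growth process is in this equilibrium after every event.*

c) *For $h\ge C$ and $L\ge Ch$, the film with one V-shaped groove of depth $h$ per period has, in this equilibrium, a bond whose strain is at least $c\delta-C\tau$ in modulus.*

Let $h_c(\epsilon,\eta)$ be the least thickness at which some film has no coherent equilibrium with all bond strains at most $\eta$ in modulus. For $C\tau\le\eta\le c/M$ and $0<|\epsilon|\le c\eta$, parts (a) and (c) give
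$$c\,(\eta/|\epsilon|)^{\alpha}\ \le\ h_c(\epsilon,\eta)\ \le\ C\,(\eta/|\epsilon|)^{\alpha}. \tag{2.4}$$

Our method is to compare the crystal with harmonic springs, and the springs with a continuum. For a nearest-neighbor bond $b=\{p,q\}$ of $S$ put
$$e_b(u)=(q-p)\cdot(u(q)-u(p)),\qquad A(u,v)=\sum_be_b(u)e_b(v).$$

Let $\Omega$ be the interior of the union of the rhombi $p-[0,1]a_1-[0,1]a_2$, $p\in S$. By (2.1), $\Omega=\{z<\zeta(x)\}$ for a function $\zeta$ with slopes $\pm\sqrt3$. We cut the rhombi into lattice triangles and interpolate lattice functions linearly. Then $\nabla u$ and $Du$ are locally comparable, and
$$A(u,u)\ \ge\ \tfrac12\sum_{T\subset\Omega}\sum_{b\subset T}e_b(u)^2=\int_\Omega\mathbb C\nabla u:\nabla u,\qquad \mathbb CF=\tfrac{\sqrt3}4\big(F+F^T+(\operatorname{tr}F)\mathbb 1\big). \tag{2.5}$$

Around a surface point $(x_0,z_0)$ we use the boxes $Q_r=\{|x-x_0|<r,\ |z-z_0|<8r\}$. We write $\|\cdot\|_r$ for the $L^2$ norm on $\Omega\cap Q_r$, or the $\ell^2$ norm over sites or bonds in $Q_r$.

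The set $\Omega\cap Q_r$ is star-shaped with respect to the disc of radius $r$ about $(x_0,z_0-7r)$. For such domains the constant in Korn's inequality depends only on the ratio of the diameter to this radius [15]. Thus, with $e(v)$ the symmetric gradient, there is a skew matrix $W_r$ such that
$$\|\nabla v-W_r\|_r\le C\|e(v)\|_r. \tag{2.6}$$

If $\nabla v$ is square integrable on $\Omega$, or periodic and square integrable per period, then $W_r\to0$ as $r\to\infty$. In the periodic case we restrict the left side of (2.6) to a strip of fixed depth and divide the squared inequality by the number of periods. Letting $r$, and then the depth, tend to infinity gives in both cases
$$\|\nabla v\|_{L^2}\le C\|e(v)\|_{L^2},\qquad \|Dv\|_2^2\le C\,A(v,v), \tag{2.7}$$
the second inequality being for lattice functions.

## 3. Elastic response of a rough film

We first ask how strongly any admissible surface can focus an elastic field.

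**The continuum.** Suppose that
$$\int_\Omega(\mathbb C\nabla v-g):\nabla\varphi=0 \tag{3.1}$$
for all $\varphi\in H^1(\Omega)$ which vanish outside a compact subset of $Q_R$. We claim that, for $R=2^nr$,
$$r^{-\lambda}\|\nabla v\|_r\le CR^{-\lambda}\|\nabla v\|_R+C\sum_{j=0}^n(2^jr)^{-\lambda}\|g\|_{2^jr}. \tag{3.2}$$
For $g=0$ this is a form of the sharp Saint-Venant principle of Kondratiev, Kopáček, Lekveishvili and Oleinik [16]. A related monotonicity formula for cracks appears in [17]. We include a proof of the form we need.

Take polar coordinates about $(x_0,z_0)$, with $\theta$ measured from the downward direction. Then $\Omega$ lies in the sector $\theta\in I=(-\frac{5\pi}6,\frac{5\pi}6)$. We have $\Delta^2(r^{1+\mu}w(\theta))=r^{\mu-3}P(\mu)w$, where
$$P(\mu)=\mu^4-2\mu^2(1-\partial_\theta^2)+(1+\partial_\theta^2)^2 .$$
With $\|\cdot\|$ the norm of $L^2(I)$, the associated form on $H_0^2(I)$ is
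$$q_\mu(w)=\|w''+w\|^2-2\mu^2\big(\|w'\|^2+\|w\|^2\big)+\mu^4\|w\|^2 .$$

For $\operatorname{Re}\mu=0$ this form is positive definite. For non-real $\mu$ with $0<\operatorname{Re}\mu\le1$, its imaginary part
$$2\operatorname{Im}(\mu^2)\big[(\operatorname{Re}\mu^2-1)\|w\|^2-\|w'\|^2\big]$$
is nonzero for $w\ne0$.

For $0<\mu<1$, the solutions of $P(\mu)w=0$ are combinations of sines and cosines of $(1\pm\mu)\theta$. A clamped even or odd solution exists exactly when $\sin(5\pi\mu/3)=\sqrt3\mu/2$ or $-\sqrt3\mu/2$, respectively. For $\mu=1$ the even solutions are spanned by $1$ and $\cos2\theta$, and none is clamped. By continuity of the lowest eigenvalue, we obtain:

- $q_\mu>0$ for $0\le\mu<\lambda$, and $q_\lambda\ge0$.
- The only exponent with $0\le\operatorname{Re}\mu\le1$ and an even eigenfunction is $\lambda$.

We also use Kondratiev's corner expansion [18]. Near a corner, a clamped biharmonic $H^2$ function is a finite sum of terms $r^{1+\mu}(\log r)^kw(\theta)$ plus a remainder. Here $\mu$ runs over the exponents of that corner with $0<\operatorname{Re}\mu\le1$, and the Hessian of the remainder has $L^2$ norm $o(r)$ on the disc of radius $r$. Eigenfunctions of a smaller sector extend by zero to $I$. Hence $\operatorname{Re}\mu\ge\lambda$ at every surface point.

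Now let $g=0$ and rescale to $R=1$. The stress $\mathbb C\nabla v$, extended by zero, is symmetric and divergence free in $Q_1$. It is therefore the cofactor matrix of $\nabla^2\Phi$ for an Airy function $\Phi\in H^2(Q_1)$. We may take $\Phi=0$ above the surface, and $\Phi$ is biharmonic in $\Omega$.

Put $t=\log r$ and $\Phi=r^{1+\lambda}w(t,\theta)$, so that $P(\lambda+\partial_t)w=0$. Testing with $\gamma(t)w$ and integrating by parts yields
$$0=\int\Big\{\gamma\mathcal F+\gamma'\mathcal G+\gamma''\big[(3\lambda^2-1)\|w\|^2-\|w_\theta\|^2-2\|w_t\|^2\big]+\big(\tfrac12\gamma''''-2\lambda\gamma'''\big)\|w\|^2\Big\}dt,$$
where
$$\mathcal F=\|w_{tt}\|^2+2\|w_{t\theta}\|^2+(2-6\lambda^2)\|w_t\|^2+q_\lambda(w),$$
$$\mathcal G=6\lambda\|w_t\|^2+2\lambda\|w_\theta\|^2+2\lambda(1-\lambda^2)\|w\|^2 .$$
Both are nonnegative, since $6\lambda^2<2$. Their sum controls all derivatives of $w$ up to order two.

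For $t_1\le-2$ choose $\gamma=(1+e^{-\kappa(t-t_1)})^{-1}$ on $t\le-1$, and cut it off smoothly inside $(-1,0)$. The corner expansion ensures convergence at $t=-\infty$. On $t\le-1$, the second to fourth derivatives of $\gamma$ are bounded by $C\kappa\gamma'$. For a small fixed $\kappa$ their terms are absorbed by $\frac12\gamma'\mathcal G$. The interval $(-1,0)$ contributes at most $C\|\nabla^2\Phi\|_1^2$, by Poincaré's inequality. Consequently
$$\int_{t_1}^{t_1+1}(\mathcal F+\mathcal G)\,dt\le C\|\nabla^2\Phi\|_1^2 .$$

Summing over annuli and undoing the scaling gives $\|e(v)\|_r\le C(r/R)^\lambda\|e(v)\|_R$. By (2.6),
$$|W_\rho-W_{2\rho}|\le C\rho^{\lambda-1}R^{-\lambda}\|\nabla v\|_R,\qquad |W_R|\le CR^{-1}\|\nabla v\|_R.$$
Summation over dyadic $\rho\ge r$ proves (3.2) for $g=0$.

For general $g$, let $g_0$ be its restriction to $Q_r$ and $g_j$ its restriction to $Q_{2^jr}\setminus Q_{2^{j-1}r}$. By (2.7), equation (3.1) with source $g_j$ has a solution $v_j$ on all of $\Omega$ with $\|\nabla v_j\|_{L^2}\le C\|g_j\|_{L^2}$. Apply the homogeneous estimate to $v_j$ in $Q_{2^{j-1}r}$ for $j\ge1$, and to $v-\sum_jv_j$ in $Q_R$. This gives (3.2).

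**The lattice.** Next, let $u$ satisfy
$$A(u,v)=\sum_{p\in S}f(p):Dv(p) \tag{3.3}$$
for all finitely supported $v$. Write $e_b=e_b(u)$, and set $e_b=0$ for the bonds of $\Lambda$ which are not in $S$. The quantity $J_b=\sum_i|e_b-e_{b-a_i}|$ measures both the variation of the strain in the bulk and its size at the surface. For $R\ge C$ we have
$$\|J\|_R\le C\big(R^{-1/2}\|\nabla u\|_{4R}+\|f\|_{4R}\big). \tag{3.4}$$

The proof is a lattice version of Savaré's translation argument [19]. By (2.1), $v=u(\cdot-a_i)-u$ is defined on all of $S$. Take a cutoff $0\le\chi\le1$ which equals one on $Q_R$, is supported in $Q_{2R}$, and has $|\nabla\chi|\le C/R$. Let $\chi_b$ be its value at the midpoint of $b$. Summing over all bonds of $\Lambda$,
$$Z^2:=\sum_b\chi_b(e_{b-a_i}-e_b)^2=\sum_b(\chi_{b+a_i}-\chi_b)e_b^2-2\sum_b\chi_be_b(e_{b-a_i}-e_b).$$
On bonds of $S$ we have $e_b(\chi v)=\chi_b(e_{b-a_i}-e_b)+O(|v|/R)$, and $|v|\le|Du|$. Therefore
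$$Z^2\le CR^{-1}\|\nabla u\|_{4R}^2+2|A(u,\chi v)|.$$
By (3.3) and (2.7), the last term is at most $C\|f\|_{4R}(Z+R^{-1}\|\nabla u\|_{4R})$. Young's inequality gives (3.4).

It follows that $u$ also solves the continuum equation (3.1), with a source that obeys
$$\|g\|_R\le C\big(R^{-1/2}\|\nabla u\|_{8R}+\|f\|_{8R}\big),\qquad R\ge C. \tag{3.5}$$
To see this, let $\Pi\varphi(p)$ be the mean of $\varphi$ over the triangles at $p$, as in Clément's interpolation [20]. The norms of $\varphi-\Pi\varphi$ on an edge and of $\nabla\Pi\varphi$ on a triangle are bounded by that of $\nabla\varphi$ on a bounded patch. We decompose
$$\int\mathbb C\nabla u:\nabla\varphi=\int\mathbb C\nabla u:\nabla(\varphi-\Pi\varphi)+\Big[\int\mathbb C\nabla u:\nabla\Pi\varphi-A(u,\Pi\varphi)\Big]+\sum f:D\Pi\varphi .$$

After integration by parts, the first term is a sum over edges of stress jumps paired with $\varphi-\Pi\varphi$. The stress in a triangle is a fixed linear function of its three values $e_b$. Each interior jump is therefore bounded by nearby values of $J$.

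The boundary edges, and by (2.5) the bracket, involve only bonds near the surface. Such a bond leaves $S$ after boundedly many shifts by $a_1$ and $a_2$. Hence its $|e_b|$ is also bounded by nearby values of $J$.

The right side is thus a sum of local functionals, each bounded by a local value of $C(J+|f|)$ times $\|\nabla\varphi\|_{L^2(\mathrm{patch})}$. Riesz representation on each patch, together with (3.4), gives (3.5).

**Pointwise bounds.** Define the depth $d(p)=1+\zeta(x)-z$ and the weights
$$m_H(d)=H^{\lambda-1}(1+d/H)^{-2/3},\qquad m=m_1+m_h .$$
We use the norms
$$\|f\|_Y=\sup\frac{|f|}{m},\qquad \|u\|_X=\sup d^{1/3}|Du|+\sup\frac{|D^2u|}m .$$
A periodic $f$ with finite $Y$ norm is square summable per period. By (2.7), equation (3.3) then has a unique periodic solution $u=Tf$. The main estimate of this section is
$$\|\nabla Tf\|_R\le CR^\lambda\|f\|_Y\quad(R\ge1),\qquad \|Tf\|_X\le C\|f\|_Y . \tag{3.6}$$

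Let $\|f\|_Y=1$. We have $\|m_H\|_R^2\le CH^{2\lambda-2}R\min(R,H)$. Since $\frac12<\lambda<1$, it follows that $\sum_{j\ge0}2^{-j\lambda}\|f\|_{2^j}\le C$, uniformly in $h$.

Periodicity gives $\|\nabla u\|_R=O(R^{1/2})$, so $N_j=2^{-j\lambda}\|\nabla u\|_{2^j}$ tends to zero. Insert (3.5) in (3.2) and let the outer radius tend to infinity. For $j\ge C$ this yields
$$N_j\le C+C\,2^{-j/2}\sup_{i\ge j}N_i .$$
For $j$ larger than a fixed constant, the supremum can be absorbed. Smaller boxes are contained in one of these. This proves the first bound in (3.6), and the second at sites with $d\le C$.

At a deeper site $p$, let $B$ be the disc of radius $d/8$ about $p$. The Green's function $\Gamma$ of the stable, translation invariant form $A$ on $\Lambda$ satisfies $|D^j\Gamma(q)|\le C(1+|q|)^{-j}$ for $j\ge1$ [21].

Subtract from $u$ its mean over $B$, and take a cutoff $\chi$ supported in $B$ which equals one on the inner half. With $\psi$ a $j$-th difference of $\Gamma(p-\cdot)$, we have $D^ju(p)=A(\chi u,\psi)$. By Poincaré's inequality, this differs from $A(u,\chi\psi)$ by at most $Cd^{-j}\|Du\|_{\ell^2(B)}$. Hence, for $j=1,2$,
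$$|D^ju(p)|\le Cd^{-j}\|Du\|_{\ell^2(B)}+C\sum_{q\in B}(1+|p-q|)^{-j-1}|f(q)| .$$
The first bound in (3.6) gives $\|Du\|_{\ell^2(B)}\le Cd^\lambda$. Moreover, $m_H(d)\le d^{\lambda-1}$. Therefore
$$|Du|\le Cd^{\lambda-1}\log(1+d)\le Cd^{-1/3},\qquad |D^2u|\le C(d^{\lambda-2}+m)\le Cm,$$
which completes (3.6).

## 4. Persistence of pseudomorphic growth

We now restore the anharmonicity and the tail of the potential. In a coherent state with $|\epsilon|\le\eta_0$, the argument of $U$ lies within $1/M$ of one for nearest neighbors. It exceeds $3/2$ for all other pairs. Pairs with $|p-q|>2r_c$ do not interact. Also, (2.2) implies $|U'(1)|\le C\tau$.

The path rule turns the first variation of the energy, and the form $A$, into sums over sites:
$$E'(u)[v]=\sum_p\Sigma(u;p):Dv(p),\qquad A(u,v)=\sum_p\Sigma_0(u;p):Dv(p).$$
Both stresses depend only on $Du$ within a bounded distance of $p$.

Consider zero misfit, a site with $d>C$, and a homogeneous displacement $u(p)=Fp$. The path rule is translation covariant. Hence $\Sigma$ is the derivative of $W(F)=\frac12\sum_\rho U(|\rho+F\rho|)$ with respect to $(Fa_1,Fa_2)$.

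By sixfold symmetry and (2.2), $W'(0)=0$ and $\sum_\rho U'(|\rho|)|F\rho|^2/|\rho|=0$. Furthermore, the sum of $(n\cdot Fn)^2$ over the six $60^\circ$ rotations of a unit vector $n$ does not depend on $n$. Thus
$$W''(0)[F,F]=k\sum_{n=a_1,\,a_2,\,a_1-a_2}(n\cdot Fn)^2,\qquad k=\tfrac16\sum_\rho|\rho|^2U''(|\rho|)=1+O(\tau). \tag{4.1}$$
Since the deep substrate is unstressed, energy differences extend continuously to all coherent displacements with $\|Du\|_2<\infty$.

The equilibrium condition is (3.3) with the source
$$f=\Sigma_0(u)-\Sigma(u)/k=f_\epsilon+N(u),$$
where $f_\epsilon$ represents $v\mapsto\sum_b(s_b-1)e_b(v)$ by the path rule. Taylor expansion of the pair forces identifies four contributions to $N$.

1. The value at $u=0$, $\epsilon=0$ is a surface stress. It is $O(\tau)$ and vanishes for $d>C$.
2. The linear part at $\epsilon=0$ has coefficients $O(\tau)$. By (4.1) it annihilates constant $Du$ for $d>C$, and there it is bounded by $C\tau|D^2u|$.
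3. The remainder at $\epsilon=0$ vanishes at $u=0$ and has derivative $O(M|Du|)$.
4. The part which depends on $\epsilon$ is supported in $d\le Ch$. At $u=0$ it is $O(|\epsilon|\tau+M\epsilon^2)$, and its derivative is $O(M|\epsilon|)$.

Here values at $p$ stand for maxima over a bounded neighborhood.

On $d\le Ch$ we have $|\epsilon|\le C\delta\,m_h$, and everywhere $d^{-2/3}\le Cm_1$. Hence, for $\|u\|_X,\|u'\|_X\le\eta\le\eta_0$,
$$\|f_\epsilon\|_Y\le C\delta,\qquad\|N(0)\|_Y\le C(\tau+M\delta^2),$$
$$\|N(u)-N(u')\|_Y\le C(\tau+M\eta+M\delta)\|u-u'\|_X .$$

By (3.6), if $c_1$ is small, $u\mapsto T(f_\epsilon+N(u))$ is a contraction of the ball of radius $\eta=C(\delta+\tau)\le\eta_0/2$. Its fixed point $u^*$ is a coherent equilibrium, and
$$\|u^*-Tf_\epsilon\|_X\le C(\tau+M\delta^2). \tag{4.2}$$

For any coherent $u$, the same expansion and (2.7) give
$$E''(u)[v,v]\ge A(v,v)-C(\tau+M\eta_0)\|Dv\|_2^2\ge c\|Dv\|_2^2 . \tag{4.3}$$
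We fix $c_0$ small enough for this to hold, and then take $c_1\ll c_0$.

The coherent states form a convex set. Hence $u^*$ is the only equilibrium in it, and $E(u)-E(u^*)\ge c\|D(u-u^*)\|_2^2$ there. On the boundary of this set, $\|D(u-u^*)\|_2\ge\eta_0/2$. This proves part (a).

For part (b) we argue by induction over the events. Let $\tilde u$ be the state just after an event, before relaxation. It satisfies $\|D\tilde u\|_\infty\le Cc_1/M$, so it is coherent.

The previous state was an equilibrium. The unbalanced forces therefore come only from the boundedly many pairs that were created or destroyed, and each is $O(c_1/M)$. We extend a test function to a removed site $q$ by $v(q)=v(q-a_1)$. Then the new energy satisfies
$$|E'(\tilde u)[v]|\le C(c_1/M)\|Dv\|_2 .$$
By (4.3), $E(\tilde u)$ exceeds the new coherent minimum by at most $C(c_1/M)^2$. This is below the barrier $c(c_0/M)^2$. The relaxation cannot leave the coherent states, and so it ends at their only equilibrium. This proves (b).

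Only $|s_{pq}-1|\le|\epsilon|$ was used inside the film. Parts (a) and (b) therefore also hold for any mixture of the two species in the layers $1,\dots,h$.

Note that (b) holds for every sequence of events, so temperature and deposition rate play no role. By (2.1), a particle in layer $h$ forces layer $h-L+1$ to be complete. The mean coverage at the first dislocation is thus at least $c(M|\epsilon|)^{-\alpha}-L$.

At the thickness $h\propto|\epsilon|^{-3/2}$ proposed in [3, 9, 10], we have $\delta\propto|\epsilon|^{0.268\ldots}$, which tends to zero. Since $\alpha>2$, the film also outlasts the thickness of [2].

## 5. Strain concentration in a groove

It remains to show that some profile attains the bound. We take
$$S=\Big\{(x,z)\in\Lambda:\ z\le\min\big(\sqrt3\operatorname{dist}(x,L\mathbb Z),\tfrac{\sqrt3}2h\big)\Big\},$$
and center all boxes at the tip of the groove, which is the origin.

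Write $Tf_\epsilon=\epsilon(u_0+u_1)$. Here $u_0$ is the vertical displacement which depends only on the layer and has $e_b(u_0)=(s_b-1)/\epsilon$ on all oblique bonds. It satisfies $|Du_0|\le C$, and $e_b(u_0)=0$ on horizontal bonds.

The rest is driven by the horizontal adsorbate bonds. Their sum telescopes along each layer:
$$A(u_1,v)=\ell_h(v):=\sum_{k=2}^h\big[v_x(ka_2)-v_x(ka_1)\big].$$
Before telescoping, this source is bounded and supported in $d\le Ch$. Hence (3.6) gives
$$\|\nabla u_1\|_R\le Ch^{1-\lambda}R^\lambda. \tag{5.1}$$

**The singularity does not vanish.** The corresponding continuum problem lives on $\Omega^*=\{z<\min(\sqrt3|x|,\frac{\sqrt3}2)\}$. By (2.7) there is a solution $V$, with $\nabla V\in L^2$ and unique up to constants, of
$$\int_{\Omega^*}\mathbb C\nabla V:\nabla\varphi=\ell(\varphi):=\int_0^1\big[\varphi_x(sa_2)-\varphi_x(sa_1)\big]ds .$$
We claim that there is $c_*>0$ with
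$$\|e(V)\|_r\ge c_*r^\lambda\qquad\text{for all small }r. \tag{5.2}$$
The proof uses a monotonicity argument of Weiss type. Such a formula for the planar biharmonic operator is due to Dipierro, Karakhanyan and Valdinoci [22].

For $\varphi$ of bounded support, $\ell(\varphi)=\frac2{\sqrt3}\int_{\Omega^*}\partial_x\varphi_x$. The stress $\mathbb C\nabla V-\frac2{\sqrt3}e_x\otimes e_x$ is therefore in equilibrium and traction free. Its Airy function $\Phi$ is even in $x$, biharmonic in $\Omega^*$, and zero outside.

By the corner expansion there are two possibilities. Either (5.2) holds, or $\nabla^2\Phi$ has $L^2$ norm $o(r)$ on the disc of radius $r$. Assume the latter, and put $\Phi=r^2w(t,\theta)$. Then $w\to0$ in $H^2$ on unit strips as $t\to-\infty$. As $t\to+\infty$, the condition $\nabla V\in L^2$ gives, in the same sense,
$$w\to w_\infty=-3^{-1/2}\cos^2\theta\;\mathbf 1_{|\theta|<\pi/2}.$$

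For the rest of this argument, $\nabla$ and $\Delta$ act in $(t,\theta)$. The Laplacian of $\Phi$ equals $\Delta w+4w_t+4w$, and it is harmonic inside the domain. Since $\Omega^*$ is star-shaped about the tip, $w^s=w(\cdot+s,\cdot)$ vanishes outside it for $s>0$. For a smooth cutoff $\gamma(t)\ge0$ we may thus test with $\gamma\,(w^s-w)/s$:
$$\int(\Delta w+4w_t+4w)\,\Delta\Big(\gamma\,\frac{w^s-w}s\Big)=0 .$$

In the term of highest order we use $\Delta w\,(\Delta w^s-\Delta w)\le\frac12[(\Delta w^s)^2-(\Delta w)^2]$. The terms with $w_t+w$ are integrated by parts once. Letting $s\to0$ gives
$$4\int\gamma|\nabla w_t|^2\le\int\gamma'\Big[2|\nabla w|^2-\tfrac12(\Delta w)^2+2w_{tt}\Delta w-4w_t(w_{tt}+w_t)\Big]+\int\gamma''w_t\,\Delta w .$$

Let $\gamma=1$ on $[-n,n]$, with transitions of fixed shape, and let $n\to\infty$. The left transition contributes zero in the limit. The right one contributes
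$$\tfrac12\|w_\infty''\|^2-2\|w_\infty'\|^2=\tfrac13(\pi-\pi)=0 .$$
Hence $\nabla w_t=0$. As $w_t$ vanishes outside the domain, $w$ is independent of $t$. This contradicts its two different limits and proves (5.2).

**Passage to the atomic scale.** Put $u_2=u_1-hV(\cdot/h)$ in $Q_{h/4}$, where $\Omega$ and $h\Omega^*$ agree. We first show that
$$\|\nabla u_2\|_{h/4}=o(h)\qquad\text{as }h\to\infty,\ L/h\to\infty. \tag{5.3}$$

Given $\kappa>0$, choose a smooth $\varphi$ of bounded support with $\|\nabla(V-\varphi)\|_{L^2}\le\kappa$. Let $\varphi_h$ be the lattice restriction of $h\varphi(\cdot/h)$, repeated periodically.

Take a periodic $v$ with $\|Dv\|_2=1$. Interpolate it on the triangles of $h\Omega^*$, and let $\tilde v=v(h\,\cdot)$ on a box containing the groove and the support of $\varphi$. Subtracting a mean and cutting off on the doubled box extends $\tilde v$, up to a constant, to $\Omega^*$ with $\|\nabla\tilde v\|_{L^2}\le C$. This constant does not depend on the box.

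The surface bonds and the end terms of $\ell_h$ contribute $O(h^{1/2})$, and the interpolation error of $\varphi$ contributes $O(1)$. Hence
$$A(\varphi_h-u_1,v)=h\int_{\Omega^*}\mathbb C\nabla(\varphi-V):\nabla\tilde v+O_\varphi(h^{1/2}).$$
By (2.7), $\|D(\varphi_h-u_1)\|_2\le h(C\kappa+o(1))$. Since $\kappa$ is arbitrary, (5.3) follows.

By (3.5) and (5.1), $u_2$ solves (3.1) in $Q_{h/4}$ with a source of norm
$$\|g\|_\rho\le C\big(h^{1-\lambda}\rho^{\lambda-1/2}+\rho\big),\qquad\rho\ge C.$$
Apply (3.2) with a fixed $r\ge C$ and an outer radius between $\beta h/2$ and $\beta h$, where $\beta\le1/4$:
$$r^{-\lambda}\|\nabla u_2\|_r\le h^{1-\lambda}\big[\beta^{-\lambda}o(1)+Cr^{-1/2}+C\beta^{1-\lambda}\big].$$
Choose $r$ large and $\beta$ small, and then $h$ and $L/h$ large. The bracket is then below $c_*/2$.

On the other hand, (5.2) gives $r^{-\lambda}\|e(hV(\cdot/h))\|_r\ge c_*h^{1-\lambda}$. Therefore $\|e(u_1)\|_r\ge\frac12c_*r^\lambda h^{1-\lambda}$. As $r$ is a fixed constant, some bond near the tip has $|e_b(u_1)|\ge ch^{1-\lambda}$.

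By (4.2), the strain of this bond in the state $u^*$ is
$$\epsilon\,e_b(u_1)+O(|\epsilon|+\tau+M\delta^2).$$
For large $h$ and small $c_1$, its modulus is at least $c\delta-C\tau$. This proves part (c).

## 6. Summary and outlook

For solid-on-solid films with short-ranged or stiff pair potentials, the thickness up to which all profiles remain weakly strained follows the power law (2.4). Its exponent $\alpha=2.050\ldots$ is fixed by the sharpest valley that the stacking rule permits. It does not depend on the potential or on the sign of the misfit. Below this thickness, growth with surface moves and relaxation to local minima produces no dislocation. An exponent $3/2$ in such a model can therefore describe only a range of finite misfits.

The result has the following limits.

- The constants are not computed. We make no statement about the misfits of a few percent simulated in [9, 10].
- In particular, we have not shown that the 12-6 potential with the longer cutoff of [10] satisfies $M\tau\le c_1$.
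- We use a semi-infinite substrate, full relaxation after each event, and the rule (2.1). The simulations use a thin substrate and partly local relaxation, and they do not impose this rule.
- The upper bound in (2.4) shows that the strain reaches a prescribed small threshold. It does not show that a dislocation then forms, and typical profiles may stay coherent longer than the groove.
- Thermally activated nucleation in the bulk is not a move of the KMC method. For such processes we obtain only the uniform barrier in part (a).

Natural next steps are to follow the groove into the strongly anharmonic regime, to admit overhangs, and to treat faceted pits in (2+1) dimensions.
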